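# A Gauss–Bonnet theorem with integer coefficients for higher algebraic $K$-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burgos and Wang showed that higher Bott–Chern forms compute Beilinson's regulator with real coefficients. We prove the corresponding theorem with integer coefficients. Let $X$ be a smooth complex variety, not necessarily proper. To each of Grayson's generators of $K_n(X)$, provided with hermitian metrics, we attach an explicit differential character on $X$. We show that it represents the Chern class in integral absolute Hodge cohomology. Over any perfect field, the same construction gives explicit determinantal cycles that represent the integral Chern classes in higher Chow groups.

## Introduction.

Our purpose is to compute the integral Chern classes of higher algebraic $K$-theory by a formula of Gauss–Bonnet type.

The curvature of a hermitian vector bundle determines its Chern classes only with real coefficients. For an algebraic bundle on a smooth proper variety, there are two classical ways to recover what is lost. The differential characters of Cheeger and Simons [C-S] represent the Chern classes in integral Deligne cohomology ([G-S], [D-H-Z]). Degeneracy loci, which generalize the Poincaré–Hopf formula, represent them in the Chow ring [Fu].

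For a smooth complex variety $X$, Beilinson [Be] and Gillet [Gi] defined Chern classes
$$c_p:K_n(X)\longrightarrow H^{2p-n}_{\mathcal H}(X,\mathbb Z(p))$$
with values in absolute Hodge cohomology. For $n,p\ge1$, the weight $p$ part of Beilinson's regulator $\rho$ is the image of $(-1)^{p-1}c_p/(p-1)!$ in real cohomology. Burgos and Wang attached a form on $X\times(\mathbb P^1)^n$ to each exact $n$-cube of hermitian bundles, and proved that these forms compute $\rho$ [B-W, Theorem 5.2]. When $X$ is proper, they integrated them to forms on $X$.

The real regulator is much coarser than $c_p$. For $f\in K_1(\mathbb C)$ it gives $\log|f|$, whereas $c_1$ gives $\log f$ modulo $2\pi i\mathbb Z$. In general it forgets torsion and the invariants of Chern–Simons type. This cannot be repaired inside the complex of cubes, because $-1\in K_1(\mathbb C)$ vanishes in its homology (see (3.3)).

Feliu [Fe] later deduced the theorem of Burgos and Wang from a general uniqueness theorem. Dan [Da] found another formula for projective $X$. Bunke, Nikolaus and Tamme ([B-T], [B-N-T]) lifted the regulator to a map of ring spectra. These constructions with forms also have real coefficients. The lattice is retained in other settings: Karoubi's secondary classes ([Ka], [Tam]), Goncharov's universal cocycles in low weight [Gon], and the formula of Kerr, Lewis and Müller-Stach [K-L-M], which starts from a higher Chow cycle. To our knowledge, no formula was known for $c_p$ on explicit generators of $K_n(X)$ for all $n$ and $p$.

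We use the generators found by Grayson [Gr]: every element of $K_n(X)$ is the class $[E]$ of a binary $n$-complex of vector bundles. Let $\Theta$ be a cycle of four projective lines. We attach to $E$ a virtual bundle on $X\times\Theta^n$. Metrics on $E$ make it a hermitian virtual bundle $\overline\xi(E)$. Each component $L\cong(\mathbb P^1)^n$ of $\Theta^n$ has a sign, and the half-lines $\gamma=[0,\infty]$ form a real torus $T=\sum_L\operatorname{sgn}(L)\gamma^n$. Let $\omega_L$ be the $p$-th Chern form of $\overline\xi(E)$ on $X\times L$, and put $\lambda_j=\log t_j/2\pi i$, where $0<\arg t_j<2\pi$.

**Theorem A.** *Let $X$ be a smooth complex variety and $\overline E$ a binary $n$-complex on $X$, with arbitrary smooth at infinity metrics. Then $c_p[E]\in H^{2p-n}_{\mathcal H}(X,\mathbb Z(p))$ is represented by the differential character*
$$z\longmapsto\widehat c_p(\overline\xi(E))(z\times T)+\int_z\widetilde c_p(\overline E)$$
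*on $X$, where $\widehat c_p$ is the Cheeger–Simons class and*
$$\widetilde c_p(\overline E)=\sum_L\operatorname{sgn}(L)\sum_{m=1}^n(-1)^{n-m}\int_{\gamma^{m-1}\times(\mathbb P^1)^{n-m+1}}\lambda_m\,\omega_L\wedge d\lambda_n\wedge\dots\wedge d\lambda_{m+1}.\tag{1}$$

Thus the coefficients are integral, and the formula lives on $X$ itself even when $X$ is not proper. In the latter case we must control the Hodge and weight filtrations of fibre integrals. For this we introduce a weight condition on the forms of logarithmic growth of Burgos, Kramer and Kühn [B-K-K], who treat only the Hodge filtration. We then embed $H^*_{\mathcal H}(X,\mathbb Z(p))$ in a group of classes of differential characters (Proposition 4.5). The word "represented" refers to this embedding.

There is also a Poincaré–Hopf form of the theorem, which computes the motivic Chern classes.

**Theorem B.** *Let $X$ be a smooth variety over a perfect field and $E$ a binary $n$-complex on $X$. There are an explicit vector bundle $H\to X$ and an explicit signed sum $Z_p(E)$ of determinantal subvarieties of $H\times\square^n$, such that $Z_p(E)$ represents $c_p[E]$ in $CH^p(H,n)\cong CH^p(X,n)$.*

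No choice of general position is involved. In particular, Theorem B describes Bloch's isomorphism $K_n(X)_{\mathbb Q}\cong\bigoplus_pCH^p(X,n)_{\mathbb Q}$ ([Bl], [Le 1]) on generators.

Several ingredients come from earlier work. Our transgression is an iterate of MacPherson's graph construction [B-F-M], and is closely related to that of [B-W]. The idea of finding $K_n(X)$ inside $K_0$ of a configuration of varieties over $X$ appears in [D-W] and [Le 1]; Takeda [Tak] combined it with Bott–Chern forms. The currents in (1) are those of [K-L-M].

The paper is organized as follows. In §1 we define the transgression of a binary complex, and in §2 we determine its class in $K$-theory. In §3 we deduce a formula valid for any characteristic class, and recover the theorem of Burgos and Wang. In §4 we describe absolute Hodge cohomology by differential characters and study integration along the fibres. Theorem A is proved in §5 and Theorem B in §6.

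Throughout, $n,p\ge1$, and varieties are separated. We assume, as we may, that $X$ is connected.

## §1 Transgression of binary complexes.

In this section $X$ is a noetherian scheme and $\mathfrak E(X)$ is its exact category of vector bundles. We associate to each binary $n$-complex a morphism from $X\times\Theta^n$ to a product of Grassmann bundles.

(1.1) We begin with Grayson's generators.

**Definition 1.1.** A *binary $n$-complex* on $X$ is a family $E=(E_\alpha)_{\alpha\in\mathbb Z^n}$ of vector bundles, almost all zero, with two differentials $d_i^0,d_i^1$ lowering $\alpha_i$ by one, for each $i=1,\dots,n$. Each differential is required to be acyclic, and differentials with different indices $i$ are required to commute.

For an exact category $\mathfrak N$, let $\operatorname{Gr}\mathfrak N$, $C\mathfrak N$ and $B\mathfrak N$ be the exact categories of bounded graded objects with, respectively, no, one and two acyclic differentials. The binary $n$-complexes are the objects of $B^n\mathfrak E(X)$, the directions being taken in any order.

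We write $|E|=\bigoplus_\alpha E_\alpha$. For $\epsilon\in\{0,1\}^n$, let $E^\epsilon$ be the sum of the $E_\alpha$ with $\alpha\equiv\epsilon\pmod 2$. For $I\subset\{1,\dots,n\}$, let $E_I$ be obtained from $E$ by replacing $d_i^1$ with $d_i^0$ for all $i\in I$.

(1.2) Take four copies $L_{\epsilon,\eta}$ of $\mathbb P^1_{\mathbb Z}$, where $\epsilon,\eta\in\{0,1\}$, each with coordinate $t=x/y$. Glue the points $0$ of $L_{\epsilon,0}$ and $L_{\epsilon,1}$ to a node $v_\epsilon$. Glue also the points $\infty$ of $L_{0,\eta}$ and $L_{1,\eta}$. The resulting curve is $\Theta$.

A *stratum* of $\Theta^n$ is a product of lines and nodes. The components $L=L_{\epsilon,\eta}$ of $\Theta^n$ are indexed by $\epsilon,\eta\in\{0,1\}^n$, and we put
$$\operatorname{sgn}(L)=(-1)^{\sum_i(\epsilon_i+\eta_i)}.$$
The two lines through a node have opposite signs. Hence, over $\mathbb C$, the chain $T=\sum_L\operatorname{sgn}(L)\gamma^n$ is a cycle.

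**Proposition 1.2.** *There is a unique subbundle $\operatorname{tr}(E)$ of the pull-back of $|E|$ to $X\times\Theta^n$ which, on the part of $X\times L_{\epsilon,\eta}$ where all $t_i$ are finite, is the image of*
$$\prod_{i=1}^n(1+t_id_i^{\eta_i}):E^\epsilon\longrightarrow|E|.\tag{2}$$
*The functor $\operatorname{tr}$ is exact, commutes with base change, and is the $n$-fold iterate of the functor for $n=1$.*

*Proof.* Uniqueness holds because these open sets are schematically dense.

Let $(E,d)$ be a bounded acyclic complex. Put $Z=\operatorname{Ker}d$ and $Z^\epsilon=Z\cap E^\epsilon$. On $X\times\mathbb P^1$ the map
$$E^\epsilon\oplus Z^{1-\epsilon}\longrightarrow Z^{1-\epsilon}(1),\qquad(e,z)\longmapsto x\,de-yz$$
is surjective. Its kernel is therefore a subbundle of $|E|$ that commutes with base change. It is an extension of $Z^{1-\epsilon}(-1)$ by $Z^\epsilon$, so it is an exact functor of $E$. For finite $t$ it is the graph of $td$.

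At $t=0$ this subbundle is $E^\epsilon$, which does not depend on $d$. At $t=\infty$ it is $Z$, which does not depend on $\epsilon$. So for a binary complex the four subbundles glue, and we get an exact functor $B\mathfrak E(X)\to\mathfrak E(X\times\Theta)$.

This functor induces exact functors $B^{j+1}\mathfrak E(X)\to B^j\mathfrak E(X\times\Theta)$. Iterating them gives (2), since differentials in different directions commute. $\square$

For a short exact sequence placed in degrees $2,1,0$, the quotient of $|E|$ by the subbundle with $\epsilon=0$ is the first transgression of [B-W, (3.7)], twisted by $\mathcal O(-1)$.

(1.3) Put $V=|E|^{\oplus2^{n-1}}$ and $r=\frac12\operatorname{rk}|E|$. Let $G$ be the fibre product over $X$ of two copies of the Grassmannian of rank $r$ subbundles of $V$. Let $\mathcal S_0,\mathcal S_1$ be the tautological subbundles, and put
$$\xi=[\mathcal S_0]-[\mathcal S_1]\in K_0(G).$$

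**Definition 1.3.** The *classifying map* of $E$ is the morphism $\varphi:X\times\Theta^n\to G$ given by
$$\varphi^*\mathcal S_0=\bigoplus_{|I|\text{ even}}\operatorname{tr}(E_I),\qquad\varphi^*\mathcal S_1=\bigoplus_{|I|\text{ odd}}\operatorname{tr}(E_I).$$
Its restriction to $X\times L$ is denoted by $\varphi_L$.

## §2 The class of the transgression in $K$-theory.

In this section we show that $\varphi^*\xi$ is the $n$-fold suspension of the class of $E$ in $K_n(X)$. We fix a full subcategory $\mathcal V$ of the noetherian schemes over some base, stable under the formation of Grassmann bundles. Smooth varieties over a field are the main example. Presheaves on $\mathcal V$ and their morphisms are understood up to coherent homotopy.

(2.1) Let $\mathcal F$ be a presheaf of pointed spaces, spectra or complexes. Put
$$\mathcal F^{\Theta^n}(X)=\operatorname*{holim}_\Sigma\mathcal F(X\times\Sigma),$$
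where $\Sigma$ runs over the strata of $\Theta^n$. This is the $n$-fold iterate of $\mathcal F\mapsto\mathcal F^\Theta$. The classifying map induces $\varphi^*:\mathcal F(G)\to\mathcal F^{\Theta^n}(X)$.

A point of $\mathcal F^\Theta(X)$ consists of a point of $\mathcal F(X\times L)$ for each line $L$ and, for each node, a path joining the two restrictions. Define $\delta:\Omega\mathcal F\to\mathcal F^\Theta$ by taking the base point on each line, the given loop at $v_0$, and constant paths at the other nodes. By iteration we obtain
$$\delta^n:\pi_n\mathcal F(X)\longrightarrow\pi_0\mathcal F^{\Theta^n}(X).$$
This map is defined for any pointed diagram on the strata, and is natural in the diagram.

(2.2) We recall Grayson's theorem in the form we need. Let $\mathfrak N$ be an idempotent complete exact category, such as $B^j\mathfrak E(X)$. Let $\mathbf C$ and $\mathbf B$ be the $K$-theory spectra, with respect to quasi-isomorphisms, of all bounded complexes and of all bounded binary complexes in $\mathfrak N$. Here acyclicity is not required. Let $\pi^\eta$ be the functor that keeps only the differential $d^\eta$. Placing objects in degree zero gives an equivalence $K(\mathfrak N)\simeq\mathbf C$.

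**Theorem 2.1** (Grayson [Gr, §§4–7]). *There are natural fibre sequences*
$$K(B\mathfrak N)\to K(\operatorname{Gr}\mathfrak N)\to\mathbf B,\qquad K(C\mathfrak N)\to K(\operatorname{Gr}\mathfrak N)\to\mathbf C,$$
*and each $\pi^\eta$ maps the first to the second, inducing the identity in the middle. For $m\ge0$, the map $(\pi^0,\pi^1):\pi_{m+1}\mathbf B\to K_{m+1}(\mathfrak N)^2$ is an isomorphism.*

For $\sigma\in K_{m+1}(\mathfrak N)$, let $g(\sigma)\in K_m(B\mathfrak N)$ be the boundary of the element of $\pi_{m+1}\mathbf B$ that corresponds to $(0,\sigma)$. By the theorem, $g$ is an isomorphism onto $\operatorname{Ker}\pi^0$. This kernel is the image of the projector $1-\Delta\pi^0$, where $\Delta$ doubles the differential.

Since $g$ is natural, the iterate $g^n:K_n(X)\to K_0(B^n\mathfrak E(X))$ is an isomorphism onto the image of the product of the $n$ projectors. The class $[E]\in K_n(X)$ is defined by
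$$g^n[E]=\pm\sum_I(-1)^{|I|}E_I.\tag{3}$$
The sign is a convention depending only on $n$, which we fix in (3.2). The classes $[E]$ generate $K_n(X)$. Shifting $E$ in one direction changes the sign of $[E]$ ([H-K-T, Lemma 1.6]), so every element of $K_n(X)$ is of the form $[E]$.

(2.3) We can now identify the class of the transgression.

**Theorem 2.2.** *In $\pi_0K^{\Theta^n}(X)$ we have $\varphi^*\xi=\pm\delta^n[E]$, with a sign that depends only on $n$.*

*Proof.* Put $\mathcal K_j(Y)=K(B^j\mathfrak E(Y))$. Proposition 1.2 gives morphisms of presheaves $\tau:\mathcal K_{j+1}\to\mathcal K_j^\Theta$. We first show that $\tau g=\pm\delta$ on homotopy groups.

Write $\mathfrak N=B^j\mathfrak E(X)$. The curve $\Theta$ consists of two copies of a chain $\Lambda$ of two lines, glued at $v_0$ and $v_1$. Define $\mathcal K_j^\Lambda$ as in (2.1). By the construction of the transgression, $\tau$ factors through a map of homotopy fibre products
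$$\mathbf P=K(C\mathfrak N)\times_{K(\operatorname{Gr}\mathfrak N)}K(C\mathfrak N)\longrightarrow\mathcal K_j^\Lambda(X)\times_{\mathcal K_j(X)^2}\mathcal K_j^\Lambda(X)=\mathcal K_j^\Theta(X).$$
On $\operatorname{Gr}\mathfrak N$, this map sends a graded object to its even and odd parts.

The cofibre of $\mathbf P\to K(\operatorname{Gr}\mathfrak N)$ is $\mathbf C^2$. The pair $(\pi^0,\pi^1)$ maps the first sequence of Theorem 2.1 to the sequence $\mathbf P\to K(\operatorname{Gr}\mathfrak N)\to\mathbf C^2$. Hence the image of $g(\sigma)$ in $\pi_m\mathbf P$ is the boundary of $(0,\sigma)$. In other words, it is the image of $\sigma$ under the inclusion of the fibre $\Omega\mathbf C$ of the first projection of $\mathbf P$.

Up to a universal sign, the Mayer–Vietoris boundary of $\mathbf P$ is the composite $\Omega K(\operatorname{Gr}\mathfrak N)\to\Omega\mathbf C\to\mathbf P$. So the image of $\pm g(\sigma)$ is the Mayer–Vietoris boundary of $\sigma$ placed in degree zero. By naturality, $\pm\tau g(\sigma)$ is the Mayer–Vietoris boundary of $(\sigma,0)\in\pi_{m+1}\mathcal K_j(X)^2$. This is $\delta(\sigma)$, up to a universal sign.

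Since $\delta$ commutes with morphisms of presheaves, induction gives $\tau^ng^n=\pm\delta^n$. Finally, $\tau^n$ sends $\sum_I(-1)^{|I|}E_I$ to $\varphi^*\xi$, and we conclude by (3). $\square$

## §3 Higher characteristic classes.

In this section we deduce a formula for an arbitrary characteristic class. The class need not be additive on $K_0$, which is what allows integer coefficients.

(3.1) Let $\Gamma$ be a presheaf of complexes on $\mathcal V$. Let $\mathcal K(\Gamma,2p)$ be the associated presheaf of spaces, with homotopy groups $\pi_n=H^{2p-n}(\Gamma)$. A *characteristic class* is a morphism of presheaves of pointed spaces
$$c:\Omega^\infty K\longrightarrow\mathcal K(\Gamma,2p).$$
The Chern classes of [Gi] are by construction of this form. On $K_0$ they are the usual Chern classes of virtual bundles. Applying $c$ to Theorem 2.2, we obtain the following.

**Corollary 3.1.** *We have $\varphi^*c(\xi)=\pm\delta^n(c[E])$ in $H^{2p}(\Gamma^{\Theta^n}(X))$.*

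(3.2) To recover $c[E]$ we need a left inverse of $\delta^n$.

**Definition 3.2.** A *system with homotopy* consists of:

- complexes $\Gamma_0,\dots,\Gamma_n$;
- restriction morphisms $\Gamma_m\to\Gamma_{m-1}$, written $a|_{t_i=0}$ and $a|_{t_i=\infty}$, which satisfy the identities of the faces of a cube;
- additive maps $h:\Gamma_m^k\to\Gamma_{m-1}^{k-1}$, which commute with the restrictions for $i<m$ and satisfy
$$h\,da-d\,ha=(-1)^k\big(a|_{t_m=\infty}-a|_{t_m=0}\big).\tag{4}$$

Such a system defines a diagram $\Sigma\mapsto\Gamma_{\dim\Sigma}$ on the strata of $\Theta^n$.

**Theorem 3.3.** *Suppose given a system with homotopy, and a morphism from $\Gamma(X\times\Sigma)$ to $\Gamma_{\dim\Sigma}$ in the derived category of diagrams. Let $a_L\in\Gamma_n^{2p}$ be cocycles that agree on the intersections of the components $L$, and that together represent the image of $\varphi^*c(\xi)$. Then*
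$$\sum_L\operatorname{sgn}(L)\,h^n(a_L)$$
*is a cocycle, and it represents the image of $\pm c[E]$ in $H^{2p-n}(\Gamma_0)$. The sign depends only on $n$.*

*Proof.* Let $n=1$. An element of degree $k$ of the homotopy limit is a pair $(a,b)$, where the $a_L\in\Gamma_1^k$ are indexed by the lines and the $b_v\in\Gamma_0^{k-1}$ by the nodes. The differential is
$$d(a,b)=(da,\ db+(-1)^k\partial a).$$
Here $(\partial a)_v=\pm\sum_{L\ni v}\operatorname{sgn}(L)\,a_L|_v$, with the sign $+$ at the nodes $t=0$ and $-$ at the nodes $t=\infty$. Up to sign, $\delta$ is the inclusion of the component $b_{v_0}$. Put
$$J(a,b)=\sum_vb_v+\sum_L\operatorname{sgn}(L)\,h(a_L).$$
By (4), $J$ commutes with $d$. Clearly $J\delta=\pm1$.

For general $n$, apply $J$ to the last factor of $\Theta^n$. It commutes with the restrictions in the other factors, so the operation can be repeated. We obtain a map of complexes which is, up to sign, left inverse to $\delta^n$. It sends the compatible family $(a_L)$ to $\pm\sum_L\operatorname{sgn}(L)h^n(a_L)$. As the degree $2p$ is even, all signs depend only on $n$. Now apply Corollary 3.1. $\square$

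From now on, the sign in (3) is chosen so that the sign in Theorem 3.3 is $+$.

(3.3) Let us compare with the theorem of Burgos and Wang. If $\Gamma$ is homotopy invariant, then $\delta^n$ is injective. Indeed, after removing the point $t=1$ from each line the diagram becomes constant, and we may use $J$ with $h=0$.

The map $\operatorname{ch}$ of [B-W, §4] and the regulator $\rho$ are both characteristic classes. They agree on $K_0(G)$ by Chern–Weil theory. By Corollary 3.1 they agree on $K_n(X)$, which is [B-W, Theorem 5.2]. The reduction of that theorem to $K_0$ was obtained by another method in [Fe].

On the other hand, the integral classes do not factor through the homology of the complex of cubes. By [B-W, (4.6) and the proof of Proposition 4.10], the map from $K_1(\mathbb C)$ to this homology factors through the Hurewicz map of every delooping of $K(\mathbb C)$. The element $-1$ is the image of the stable Hopf map, so it is killed. But $c_1(-1)\ne0$.

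## §4 Absolute Hodge cohomology and differential characters.

In this section $X$ is a smooth complex variety. We construct a system with homotopy such that integral absolute Hodge cohomology embeds in the cohomology of $\Gamma_0$.

(4.1) Let $Y$ be a smooth complex variety, and let $S^*$ denote smooth singular cochains. For a subcomplex $A^*$ of the complex of smooth forms on $Y$, put
$$\mathfrak C^k(Y,A)=S^k(Y,\mathbb Z(p))\oplus A^k\oplus S^{k-1}(Y,\mathbb C),\qquad d(c,\omega,\beta)=(dc,\,d\omega,\,\omega-c-d\beta).$$
For a cocycle, the restriction of $\beta$ to cycles, taken modulo $\mathbb Z(p)$, is a differential character with curvature $\omega$. In this way $H^k\mathfrak C(Y,A)$ is the group of characters with curvature in $A^k$, modulo the characters given by integrating forms of $A^{k-1}$.

Let $E_{\log}(Y)$ be the complex of forms with logarithmic singularities, with its filtrations $F$, $W$ and the décalage $\widehat W$ ([Bu], [B-W, (1.1)]). On a compactification with boundary $y_1\cdots y_s=0$, it is generated locally by the smooth forms, of weight $0$, and by $dy_j/y_j$, $d\bar y_j/\bar y_j$ and $\log|y_j|^2$, of weight $1$. The complex of any one compactification is bifiltered quasi-isomorphic to $E_{\log}(Y)$.

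Beilinson's complex $R\Gamma_{\mathcal H}(Y,\mathbb Z(p))$ is the homotopy limit of the diagram
$$C_{\mathbb Z(p)}\to C_{\mathbb Q(p)}\leftarrow\widehat W_{2p}C_{\mathbb Q(p)}\to\widehat W_{2p}C_{\mathbb C}\leftarrow F^p\widehat W_{2p}C_{\mathbb C}$$
formed from the mixed Hodge complex $C$ of $Y$ [Be]. The three middle terms map compatibly to $C_{\mathbb C}$. This gives a natural morphism
$$R\Gamma_{\mathcal H}(Y,\mathbb Z(p))\longrightarrow\mathfrak C\big(Y,F^p\widehat W_{2p}E_{\log}(Y)\big).\tag{5}$$
If $Y$ is proper, both sides compute Deligne cohomology in degrees at most $2p$.

(4.2) We now enlarge $F^p\widehat W_{2p}E_{\log}$ to a complex that is stable under the fibre integrals we need. Let $\overline X$ be a smooth compactification whose boundary $D$ has simple normal crossings. Coordinates $z_1,\dots,z_d$ centred at a point of $\overline X$ are *adapted* if $D$ is given by $z_1\cdots z_s=0$.

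Let $U$ be a small polydisc in such coordinates. On $(U-D)\times(\mathbb C^*)^m$ write
$$(z_1,\dots,z_s,t_1,\dots,t_m)=(e^{-u_j+i\theta_j})_{1\le j\le s+m},\qquad\ell=2+u_1+\dots+u_s.$$
We call $u_j$, $\theta_j$ and the real and imaginary parts of $z_{s+1},\dots,z_d$ the *logarithmic coordinates*.

We write $\omega\prec f$ if every partial derivative, of any order $\ge0$, of every coefficient of $\omega$ in these coordinates is $O(\ell^Nf)$. Here $N$ may depend on the derivative. For a subspace $A\subset\mathbb R^{s+m}$, let $\iota_A$ be the successive contraction with the fields $\partial_a=\sum_ja_j\,\partial/\partial\theta_j$, where $a$ runs over a basis of $A$.

**Definition 4.1.** Let $w\ge0$. A smooth form $\omega$ on $X\times(\mathbb P^1)^m$ has *level $\le w$* if, for all adapted coordinates and small enough $U$, the following hold.

(a) $\omega\prec1$.

(b) Each derivative of each coefficient of $\omega$ in ordinary coordinates of $U\times(\mathbb P^1)^m$ is $O(e^{N\ell})$ for some $N$.

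(c) There is a finite set $\mathcal L$ of rational linear forms on $\mathbb R^{s+m}$ such that, for every subspace $A$ of dimension $w+1$,
$$\iota_A\omega\prec\sum_{\mu\in\mathcal L,\ \mu(A)\ne0}e^{-|\mu(u)|}.$$

Only the zero form has negative level. We denote by $\mathcal A_m$ the complex whose elements of degree $q$ are the forms $\omega\in F^p$ such that $\omega$ has level $\le2p-q$ and $d\omega$ has level $\le2p-q-1$.

A *monomial modification* of $\overline X\times(\mathbb P^1)^m$ is a smooth modification $\overline Y$ that is an isomorphism over $X$ and that, over each adapted polydisc, is induced by a toric modification of $\mathbb C^s\times(\mathbb P^1)^m$. Examples are obtained by repeatedly blowing up strata, lying over $D$, of the divisor formed by $D$ and the faces $t_i=0,\infty$. The closure in $\overline Y$ of a face of $X\times(\mathbb P^1)^m$ is again a monomial modification.

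**Lemma 4.2.** *Let $\overline Y$ be a monomial modification, and $D_Y$ the inverse image of $D$. The forms in $W_wE_{\overline Y}(\log D_Y)$ have level $\le w$. Hence $F^p\widehat W_{2p}E_{\overline Y}(\log D_Y)\subset\mathcal A_m$.*

*Proof.* The inverse image of $U$ is covered by finitely many bounded pieces of toric charts. In each of them the toric coordinates $y_j$ are Laurent monomials in $z_1,\dots,z_s,t_1,\dots,t_m$. So $|y_j|=e^{-\mu_j(u)}$, where $\mu_j$ is an integral linear form that is bounded below on the piece.

The fields $\partial/\partial u_j$ and $\partial/\partial\theta_j$ are constant combinations of the $y_k\partial/\partial y_k$ and their conjugates. If $y_j$ defines a component of $D_Y$, then $\log|y_j|=O(\ell)$. This gives (a). The ordinary coordinate fields lift to meromorphic fields with poles only on $D_Y$, which gives (b).

Each term of the form contains at most $w$ singular differentials. Hence one of any $w+1$ contractions falls on a smooth form $\psi$, and $\iota_{\partial_a}\psi\prec\sum_{\mu_j(a)\ne0}|y_j|$. This gives (c), with $\mathcal L$ the set of all the $\mu_j$. $\square$

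**Lemma 4.3.** *Let $m=0$. The estimates of Definition 4.1 are preserved by a change of adapted coordinates, and by pull-back to a compactification that dominates $\overline X$.*

*Proof.* For $m=0$, (a) implies (b). Locally $z_j=g_j\prod_k(z'_k)^{M_{jk}}$ for $j\le s$, where the $g_j$ are units. Thus $u=Mu'+O(1)$, and the Jacobian in logarithmic coordinates is bounded together with all its derivatives. This gives (a).

The image of $\partial_{a'}$ is $\partial_{Ma'}$ plus a field whose coefficients are $\prec\sum_{a'_k\ne0}e^{-u'_k}$. So (c) holds with the set $\{\mu\circ M:\mu\in\mathcal L\}\cup\{u'_k\}_k$. $\square$

We write $\mathcal A(X,p)$ for the directed union of the complexes $\mathcal A_0$ over all $\overline X$. It contains $F^p\widehat W_{2p}E_{\log}(X)$, with equality if $X$ is proper.

(4.3) We shall twice use the following elementary case of principalization [Gow]. If $D_1,D_2$ are effective divisors supported on a simple normal crossing divisor, then the sum of their ideals becomes invertible after a sequence of blow-ups of strata lying over $D_1\cap D_2$.

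**Lemma 4.4.** *The class of a closed $q$-form $\omega$ on $X$ of level $\le w$ lies in $W_{q+w}H^q(X,\mathbb C)$. If $\omega\in F^p$, it also lies in $F^pH^q(X,\mathbb C)$.*

*Proof.* Condition (a) defines the log forms of [B-K-K]. It is proved there that the inclusion of $\Omega^*_{\overline X}(\log D)$ in the sheaf of log forms is a filtered quasi-isomorphism for $F$. This gives the second statement.

For the first, cover $\overline X$ by finitely many polydiscs as in Definition 4.1. A multiple of each form $\mu$ that occurs defines a divisor $D_1-D_2$ supported on $D$. By principalization and the proof of Lemma 4.3, we may assume after blowing up that the coefficients of each $\mu$ have a single sign. Then, locally and for some $\kappa>0$,
$$\iota_I\omega\prec\exp\big(-\kappa\min_{i\in I}u_i\big)\qquad\text{for all }I\subset\{1,\dots,s\},\ |I|=w+1,\tag{6}$$
where $\iota_I$ is the contraction with the fields $\partial/\partial\theta_i$, $i\in I$. This is condition (c) for $\mathcal L=\{\kappa u_i\}_i$. By the proof of Lemma 4.3, it does not depend on the coordinates.

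Let $\mathcal W$ be the complex of sheaves on $\overline X$ of the forms $\psi$ on $X$ such that $\psi$ and $d\psi$ locally satisfy (a) and (6). We claim that $\mathcal W$ is exact in degrees greater than $w$.

Let $\psi$ be a closed section of such a degree on a polydisc. The usual homotopy between $\psi$ and its average over the angles $\theta_j$ is built from contractions and rotations, so it preserves (a) and (6). We may therefore assume that
$$\psi=\sum_Jd\theta_J\wedge\psi_J,$$
where the $\psi_J$ are closed forms in the remaining coordinates. These coordinates range over a convex set.

If $|J|\le w$, then $\psi_J$ has positive degree. The radial homotopy gives a primitive satisfying (a). Condition (6) holds trivially for the corresponding term.

If $|J|>w$, then $\psi_J\prec\exp(-\kappa\min_Iu_i)$ for every $I\subset J$ with $w+1$ elements. Let $\phi_x$ be the flow of the field $e=\sum_j\partial/\partial u_j$. It increases each of these minima by $x$. Hence $\phi_x^*\psi_J\to0$, and
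$$-\int_0^\infty\phi_x^*\,\iota_e\psi_J\,dx$$
is a primitive of $\psi_J$ with the same bounds. In particular $\psi_J=0$ if it has degree zero. This proves the claim.

Let $j:X\to\overline X$ be the inclusion. By the claim, $\mathcal W\to Rj_*\mathbb C$ factors through $\tau_{\le w}Rj_*\mathbb C$. The image of $\mathbb H^q(\overline X,\tau_{\le w}Rj_*\mathbb C)$ in $H^q(X,\mathbb C)$ is $W_{q+w}$ [De, §3.2]. $\square$

**Proposition 4.5.** *The map $H^k_{\mathcal H}(X,\mathbb Z(p))\to H^k\mathfrak C(X,\mathcal A(X,p))$ induced by (5) is injective.*

*Proof.* Put $H_{\mathbb C}=H^{k-1}(X,\mathbb C)$. Let $H_{\mathbb Z}$ and $H_{\mathbb Q}$ be the images in $H_{\mathbb C}$ of the cohomology with coefficients $\mathbb Z(p)$ and $\mathbb Q(p)$. An element of the kernel vanishes in $H^k(X,\mathbb Z(p))$. So it lies in the subgroup
$$\operatorname{Ext}^1_{\mathrm{MHS}}\big(\mathbb Z,H^{k-1}(X,\mathbb Z(p))\big)=\frac{H_{\mathbb Q}+W_{2p}H_{\mathbb C}}{H_{\mathbb Z}+F^p\cap W_{2p}H_{\mathbb C}}.$$
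This group is sent by the obvious map to the subgroup
$$H_{\mathbb C}\big/\big(H_{\mathbb Z}+\operatorname{Im}H^{k-1}\mathcal A(X,p)\big)$$
of the target. By Lemmas 4.2 and 4.4, the image of $H^{k-1}\mathcal A(X,p)$ is exactly $F^p\cap W_{2p}H_{\mathbb C}$. Hence the map is injective. $\square$

We say that a differential character with curvature in $\mathcal A(X,p)$ *represents* an element of $H^k_{\mathcal H}(X,\mathbb Z(p))$ if its class is the image of that element. By the proposition, the character determines the element. For proper $X$ and $k\le 2p$, this is the usual description of Deligne cohomology.

(4.4) We turn to integration along the last factor $\mathbb P^1$, with coordinate $t=t_m$. Fibre variables are written last. Put $\lambda=\log t/2\pi i$ with $0<\arg t<2\pi$, and $d\lambda=dt/2\pi it$. For a smooth form $\omega$ on $X\times(\mathbb P^1)^m$, define smooth forms on $X\times(\mathbb P^1)^{m-1}$ by
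$$P\omega=\int_\gamma\omega,\qquad Q\omega=\int_{\mathbb P^1}\omega\wedge d\lambda,\qquad R\omega=\int_{\mathbb P^1}\lambda\,\omega.$$

**Lemma 4.6.** *If $\omega$ has level $\le w$, so do its restrictions to the faces $t_i=0,\infty$, and $Q\omega$ has level $\le w+1$.*

*Proof.* For the restrictions, let $u_{s+i}\to\pm\infty$ in the estimates. The terms of (c) that involve this variable tend to zero.

Condition (b) for $Q\omega$ holds because $d\lambda$ is integrable. To prove (a) and (c), write $u=(u',v)$ and $t=e^{-v+i\theta}$. We may assume that $v\in\mathcal L$. Write the elements of $\mathcal L$ that involve $v$ as $b_k(v-\nu_k(u'))$. Let $\mathcal L'$ consist of the other elements of $\mathcal L$ and of all the forms $\frac12b_k(\nu_k-\nu_l)$.

Let $A\subset\mathbb R^{s+m-1}$ have dimension $w+2$, and put
$$\varepsilon(u')=\sum_{\mu\in\mathcal L',\ \mu(A)\ne0}e^{-|\mu(u')|}.$$
Up to sign, $\iota_AQ\omega$ is the integral with respect to $dv\,d\theta$ of
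$$\psi=\iota_A\,\iota_{\partial/\partial v}\,\iota_{\partial/\partial\theta}(\omega\wedge d\lambda).$$
Since we contract with $\partial/\partial\theta$, we may replace $A$ here by the graph $A_l$ of any $\nu_l|_A$. At most one of the $w+2$ contractions falls on $d\lambda$. Hence, for every $l$,
$$\psi\prec\sum_{\mu\in\mathcal L,\ \mu(A_l)\ne0}e^{-|\mu(u)|}.$$
At a given point, choose $l$ so that $|v-\nu_l(u')|$ is minimal. Then $|v-\nu_k|\ge\frac12|\nu_k-\nu_l|$ there. Moreover, $v-\nu_k$ is nonzero on $A_l$ exactly when $\nu_k-\nu_l$ is nonzero on $A$. Therefore $\psi\prec\varepsilon$.

Let $f$ be a derivative of a coefficient of $\psi$. The field $\bar t\,\partial/\partial\bar t$ vanishes at $0$ and $\infty$, so (b) gives a second bound. For suitable $C$ and $N$ we thus have
$$|f|\le C\ell^N\varepsilon,\qquad|f|\le Ce^{N\ell-|v|}.$$
Use the first bound for $|v|\le2N\ell$, and the geometric mean of the two elsewhere. Since $\varepsilon$ is bounded, we get
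$$\int|f|\,dv=O(\ell^{N+1}\varepsilon^{1/2}).$$
This proves (c), with the set $\frac12\mathcal L'$. The same estimate, without $\iota_A$ and with $\varepsilon=1$, proves (a). $\square$

For a cochain $\beta$, put $(\beta/\gamma)(z)=\beta(z\times\gamma)$, where $\times$ is the shuffle product.

**Proposition 4.7.** *The complexes $\Gamma_m=\mathfrak C(X\times(\mathbb P^1)^m,\mathcal A_m)$ form a system with homotopy, where in degree $k$*
$$h(c,\omega,\beta)=\big(c/\gamma,\ Q\omega,\ \beta/\gamma+(-1)^kR\omega\big).$$

*Proof.* The slant product with $\gamma$ satisfies (4), and it restricts to $P$ on forms. Stokes' formula on $\mathbb P^1$ cut along $\gamma$ gives, for a $k$-form $\omega$,
$$Q\omega-P\omega=(-1)^k(dR\omega-Rd\omega).\tag{7}$$
It follows that $Q$ also satisfies (4). As $d\lambda$ has type $(1,0)$, the operator $Q$ preserves $F^p$. By Lemma 4.6 and (4), it maps $\mathcal A_m$ to $\mathcal A_{m-1}$.

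It remains to check (4) on the third component. That component of $(hd-dh)(c,\omega,\beta)$ is
$$P\omega-Q\omega+(-1)^k(dR\omega-Rd\omega)-\big((d\beta)/\gamma-d(\beta/\gamma)\big).$$
By (7) it equals $(-1)^k(\beta|_{t=\infty}-\beta|_{t=0})$. Finally, $h$ clearly commutes with the restrictions in the other variables. $\square$

## §5 The Gauss–Bonnet theorem.

In this section we prove Theorem A. The remaining point is that the classifying map extends to a monomial modification.

(5.1) Let $\overline E$ be a binary $n$-complex on $X$ with a *smooth at infinity* metric on each $E_\alpha$. This means that the $E_\alpha$ extend to hermitian vector bundles on some compactification $\overline X$. Such metrics always exist [B-W, §2]. No compatibility with the differentials is required.

Give $V$ the orthogonal sum metric. Then $V$ extends to a graded hermitian bundle on $\overline X$, and $G$ extends to a smooth proper variety $\overline G$. The tautological subbundles on $\overline G$ carry the induced metrics and their Chern connections.

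Let $\widehat c_p(\overline\xi)$ be the part of degree $2p$ of $\widehat c(\mathcal S_0)\,\widehat c(\mathcal S_1)^{-1}$ in the ring of differential characters of $\overline G$ [C-S]. Its curvature $\omega$ is the $(p,p)$ part of $\det(1-K_0)/\det(1-K_1)$, where $K_j$ is the curvature of $\mathcal S_j$. We write $\widehat c_p(\overline\xi(E))=\varphi^*\widehat c_p(\overline\xi)$ and $\omega_L=\varphi_L^*\omega$.

**Definition 5.1.** The *$p$-th Chern–Cheeger–Simons character* of $\overline E$ is the function on smooth $(2p-n-1)$-cycles of $X$ given by
$$\widehat c_p(\overline E)(z)=\widehat c_p(\overline\xi(E))(z\times T)+\int_z\widetilde c_p(\overline E)\ \in\ \mathbb C/\mathbb Z(p),$$
where $\widetilde c_p(\overline E)$ is the form (1).

It depends only on $E$ and the metrics, and it commutes with pull-back.

(5.2) We next compactify the classifying map.

**Lemma 5.2.** *After replacing $\overline X$ by a compactification that dominates it, there is a monomial modification $\overline Y$ of $\overline X\times(\mathbb P^1)^n$ such that every $\varphi_L$ extends to a morphism $\overline Y\to\overline G$.*

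*Proof.* Fix $L$ and one of the two factors of $G$. Where the $t_i$ are finite, the corresponding subbundle of $V$ is the image of a direct sum $f_t$ of maps (2). The coefficient of a monomial $t^\nu$ in $f_t$ lowers the $\mathbb Z^n$-degree by $\nu$. Hence, in the Plücker vector
$$\textstyle\bigwedge^rf_t=\sum_\nu t^\nu s_\nu,$$
the $s_\nu$ take values in different homogeneous summands of $\bigwedge^rV$.

Twist by a multiple of $D$ so that all the $s_\nu$ are regular on $\overline X$. Let $\mathfrak a_\nu$ be the ideal generated by the coordinates of $s_\nu$. Let $e_i$ be the degree of the Plücker vector in $t_i=x_i/y_i$. Since the summands are different, the ideal of zeros of the homogenized vector is
$$\mathfrak b=\sum_\nu x^\nu y^{e-\nu}\,\mathfrak a_\nu.$$
The map to the Grassmannian extends to any modification on which $\mathfrak b$ becomes invertible.

Over $X$ this map is already a morphism, so there $\mathfrak b$ defines a divisor. The divisor does not meet the locus where all $t_i$ are finite. By the choice of $e_i$, it does not contain the face $t_i=\infty$. Hence it is empty, and $\mathfrak b\supset\mathcal I_D^M$ for some $M$.

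We may therefore replace each $\mathfrak a_\nu$ by $\mathfrak a_\nu+\mathcal I_D^M$ without changing $\mathfrak b$. The new ideals are trivial on $X$. By Hironaka's theorem, after modifying $\overline X$ over $D$, they are the ideals of divisors supported on the boundary. We do this for all $L$ and both factors at once.

Now each $\mathfrak b$ is a sum of ideals of divisors supported on $D$ and the faces, and it contains the ideal of a divisor supported on $D$. Start with the latter ideal. Add the former ones one at a time, principalizing as in (4.3) after each addition. At every step, the invertible ideal obtained so far defines a divisor lying over $D$. So all the centres lie over $D$, and the result is a monomial modification. $\square$

(5.3) We can now prove the main theorem.

**Theorem 5.3.** *Let $X$ be a smooth complex variety and $\overline E$ a binary $n$-complex with smooth at infinity metrics. Then $\widehat c_p(\overline E)$ is a differential character. Its curvature is*
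$$\sum_L\operatorname{sgn}(L)\int_{(\mathbb P^1)^n}\omega_L\wedge d\lambda_n\wedge\dots\wedge d\lambda_1\tag{8}$$
*and belongs to $\mathcal A(X,p)$. This character represents $c_p[E]\in H^{2p-n}_{\mathcal H}(X,\mathbb Z(p))$.*

*Proof.* Take $\overline X$ and $\overline Y$ as in Lemma 5.2. Choose a cocycle $a=(c,\omega,\beta)$ on $\overline G$ whose character is $\widehat c_p(\overline\xi)$.

On a smooth proper variety, the Cheeger–Simons classes of a Chern connection represent the Chern classes in integral Deligne cohomology [D-H-Z, Theorem 2]. The passage from characters to Deligne cohomology is multiplicative [G-S]. Hence $a$ represents the image of $c_p(\xi)$ under (5).

The coordinates $t_i$ identify each stratum $\Sigma$ of $\Theta^n$ with a face of $(\mathbb P^1)^n$. Let $\overline Y_\Sigma$ be the closure of $X\times\Sigma$ in $\overline Y$, and put
$$\mathfrak C_\Sigma=\mathfrak C\big(X\times\Sigma,\ F^p\widehat W_{2p}E_{\overline Y_\Sigma}(\log D_Y)\big).$$
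By (5) and Lemma 4.2 we have morphisms of diagrams
$$R\Gamma_{\mathcal H}(X\times\Sigma,\mathbb Z(p))\longrightarrow\mathfrak C\big(X\times\Sigma,F^p\widehat W_{2p}E_{\log}\big)\xleftarrow{\ \sim\ }\mathfrak C_\Sigma\longrightarrow\Gamma_{\dim\Sigma},$$
where $\Gamma_m$ is the system of Proposition 4.7.

By Lemma 5.2, the cocycles $a_L=\varphi_L^*a$ belong to $\mathfrak C_L$. They agree on intersections, and they represent the image of $\varphi^*c_p(\xi)$. By Theorem 3.3, the cocycle $\sum_L\operatorname{sgn}(L)h^n(a_L)$ represents the image of $c_p[E]$.

The second component of $h^n(a_L)$ is $Q^n\omega_L$, which gives (8). The third component is
$$\varphi_L^*\beta/\gamma^n+\sum_{j=0}^{n-1}(-1)^jP^{n-1-j}RQ^j\omega_L.$$
Summing over $L$ with signs and putting $m=n-j$, we obtain the formula of Definition 5.1. $\square$

(5.4) The characters of unitary connections take values in $\mathbb R(p)/\mathbb Z(p)$. So the first term of Definition 5.1 disappears when we pass to real coefficients. Proposition 4.5 holds with real coefficients, with the same proof. Hence the two forms (1) and (8) on $X$ determine $\rho[E]$ in real absolute Hodge cohomology, whether or not $X$ is proper.

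As an example, let $n=p=1$ and let $f$ be a unit on $X$. Take $E_1=E_0=\mathcal O_X$ with the trivial metrics, and $(d^0,d^1)=(1,f)$. Only the lines $L_{1,0}$ and $L_{1,1}$ contribute. On them $\operatorname{tr}(E)$ is spanned by $(1,t)$ and $(1,tf)$ respectively.

Over a point of $X$, the image of $-T$ in $\mathbb P^1$ bounds a sector of angle $\arg f$. The Chern form of $\mathcal O(-1)$ is invariant under rotations and has integral $-2\pi i$. So the first term of Definition 5.1 is $i\arg f$. The second term is $\log|f|$, which is the real regulator. Their sum is $\log f$ modulo $2\pi i\mathbb Z$.

## §6 Higher Chow cycles.

In this section $X$ is a smooth variety over a perfect field. We apply Theorem 3.3 to motivic cohomology, with degeneracy loci in place of curvature forms.

(6.1) Put $\square=\mathbb P^1-\{1\}$. Let $z^p(Y,*)$ be Bloch's cubical complex of cycles on $Y\times\square^*$, taken modulo degenerate cycles, with differential $\sum_i(-1)^i(\partial_i^\infty-\partial_i^0)$. Its homology is $CH^p(Y,*)$ [Le 1, §4].

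Let $Y$ be smooth, and let $\mathcal C$ be a finite set of morphisms from smooth varieties to $Y$. Let $z^p_{\mathcal C}(Y,*)$ be the subcomplex generated by the subvarieties whose inverse images under these morphisms meet all faces in codimension at least $p$. We use the following known facts.

(i) Let $\mathbb Z(p)[2p]$ be the Suslin–Friedlander complex of the cycles on $U\times\mathbb A^p\times\square^*$ that are equidimensional of relative dimension zero over $U\times\square^*$. The maps of Zariski presheaves on $Y$
$$z^p_{\mathcal C}(-,*)\longrightarrow z^p_{\mathcal C}(-\times\mathbb A^p,*)\longleftarrow\mathbb Z(p)[2p]$$
are local quasi-isomorphisms. This follows from the moving lemma for smooth affine varieties [Le 2, Part I, Chapter II, §3.5], homotopy invariance, and [M-V-W, Lecture 19]. We obtain a morphism
$$z^p_{\mathcal C}(Y,*)\longrightarrow R\Gamma(Y,\mathbb Z(p))[2p],\tag{9}$$
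which is natural for the pull-backs that are defined on the left. For empty $\mathcal C$ it is a quasi-isomorphism [M-V-W, Theorem 19.1], by which we identify higher Chow groups with motivic cohomology.

(ii) If $Y=Y'\times\square^m$ and $\mathcal C$ is the set of inclusions of the faces, then $z^p_{\mathcal C}(Y,*)\to z^p(Y,*)$ is a quasi-isomorphism [Le 1, §4]. So (9) is a quasi-isomorphism in this case too.

Let $c_p:K_n(X)\to CH^p(X,n)$ be the Chern classes of Gillet for motivic cohomology.

(6.2) Let $E$ be a binary $n$-complex, with $V$, $r$ and $G$ as in (1.3). Let $H\to X$ be the total space of $(V^\vee)^{\oplus2(r+p)}$. A point of $H$ is a family of linear forms $\alpha_1,\dots,\alpha_{r+p},\beta_1,\dots,\beta_{r+p}$ on a fibre of $V$. By homotopy invariance, $CH^p(X,n)\cong CH^p(H,n)$.

For $i+j=p$ with $0\le i\le r$ and $j\geq 0$, let $D_{i,j}\subset H\times_XG$ be the locus where

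- the forms $\alpha_1,\dots,\alpha_{r-i+1}$ are linearly dependent on $\mathcal S_0$, and
- the forms $\beta_1,\dots,\beta_{r+j-1}$ do not span $\mathcal S_1^\vee$.

We also write $\varphi_L$ for the induced map $H\times\square^n\to H\times_XG$.

**Definition 6.1.** The *$p$-th Chern cycle* of $E$ is
$$Z_p(E)=\sum_L\operatorname{sgn}(L)\sum_{i+j=p}(-1)^i\,[\varphi_L^{-1}(D_{i,j})],$$
where the coordinates of $\square^n$ are taken in the order $t_n,\dots,t_1$.

**Theorem 6.2.** *The cycle $Z_p(E)$ belongs to $z^p(H,n)$ and has zero boundary. Its class in $CH^p(H,n)\cong CH^p(X,n)$ is $c_p[E]$.*

*Proof.* The restriction maps $V^\vee\to\mathcal S_0^\vee$ and $V^\vee\to\mathcal S_1^\vee$ are surjective. Hence $D_{i,j}\to G$ is locally trivial. Its fibre is the product of an affine space and two generic determinantal varieties, of codimensions $i$ and $j$. So $D_{i,j}$ is flat over $G$, and it has codimension $p$ after any base change. In particular $\varphi_L^{-1}(D_{i,j})$ meets all faces properly.

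By the Thom–Porteous formula [Fu, Theorem 14.4], the class of $D_{i,j}$ is $c_i(\mathcal S_0^\vee)\,c_j(-\mathcal S_1)$. Therefore
$$a=\sum_{i+j=p}(-1)^i[D_{i,j}]$$
represents $c_p(\xi)$ in $CH^p(H\times_XG)$. It lies in $z^p_{\mathcal C}(H\times_XG,0)$, where $\mathcal C$ is the set of restrictions of the maps $\varphi_L$ to all faces, including $H\times\square^n$ itself.

Let $\Gamma_m^{2p-q}$ be the group of cycles in $z^p(H\times\square^m,q)$ that are in good position with respect to the faces of $\square^m$. Define $h$ by regarding $t_m$ as a new, last, cubical coordinate. Then (4) holds by the definition of the differential, so we have a system with homotopy.

Restrict from $\mathbb P^1$ to $\square$ and invert (9), as (ii) allows. This gives a morphism of diagrams from $R\Gamma(H\times\Sigma,\mathbb Z(p))$ to $\Gamma_{\dim\Sigma}$. By the naturality of (9), the compatible cycles $a_L=\varphi_L^*a$ represent the image of $\varphi^*c_p(\xi)$.

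Finally, $\sum_L\operatorname{sgn}(L)h^n(a_L)=Z_p(E)$. Theorem 3.3, applied to the pull-back of $E$ to $H$, completes the proof. $\square$
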